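# Global quenching of a Van der Pol oscillator by a high-frequency-tuned nonlinear energy sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** A high-frequency drive $g\cos\Omega t$ gives a linear stiffness to a cubic nonlinear energy sink (NES) attached to a Van der Pol–Duffing oscillator. The self-excited oscillation was recently predicted to disappear when $K=1-g^2/(2\Omega^4)$ reaches zero. We prove that, in the effective dynamics, the sink removes it from every initial condition while $K$ is still positive. An explicit Lyapunov function gives a sufficient condition at any mass ratio. For a published set of parameter values, one fifth of the predicted intensity $g^2$ is enough. For a light sink of mass ratio $\mu$, we find the sharp global threshold to leading order and optimize it over all sinks. The largest attainable $K$ scales as $\mu^{3/4}$, whereas the previously proposed resonance condition allows only $O(\mu^2)$. The slow frequency is obtained analytically at the Hopf threshold and on the periodic motions of the light-sink system.

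**Keywords:** Nonlinear energy sink; Targeted energy transfer; Van der Pol oscillator; High-frequency excitation; Global stability; Hopf bifurcation

## I. Introduction

Self-excited vibrations can be reduced by attaching a secondary mass that absorbs and dissipates their energy. A nonlinear energy sink does this through *targeted energy transfer*, without a linear spring [1]. Its action on Van der Pol oscillators was studied by Lee *et al.* [2], Gendelman and Bar [3], and Domany and Gendelman [4]. The last two works classify the response regimes of an approximate slow flow, and Bergeot [5] refined this type of analysis near the folds of the slow manifold.

Absorbers with a linear spring can stabilize the equilibrium over a wider range [6]. Habib and Kerschen [7] obtained linear stability up to a negative damping of order $\sqrt\mu$, where $\mu$ is the mass ratio. They chose an additional cubic spring to make the Hopf bifurcation supercritical, and examined the global behavior by numerical continuation.

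High-frequency excitation provides another means of control, because it changes the effective stiffness and damping [8,9]. Roy, Coccolo, Gupta and Sanjuán [10] combined the two approaches by driving a Van der Pol–Duffing oscillator that carries a cubic NES. They proposed tuning the drive until the two effective linear stiffnesses coincide, and placed the suppression threshold at $g=\sqrt2\,\Omega^2$. They measured the slow frequency numerically and left its analytical prediction open.

That threshold is the one for the primary oscillator alone, so it does not show what the sink contributes. Linear stability analysis cannot settle this either, since a stable equilibrium may coexist with a limit cycle. Here we ask how weak the drive can be if the oscillation must vanish from *every* initial condition. Theorem 1 gives an explicit sufficient condition at any mass ratio. Theorem 2 gives the asymptotically sharp answer for a light sink and shows that no choice of sink improves it. To our knowledge, these are the first proofs of global suppression for this system with negative effective damping. All results are analytical.

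## II. Mathematical model

We consider the system of Ref. [10],

$$\ddot x_1+\gamma_1(x_1^2-1)\dot x_1+\omega_0^2x_1+\alpha_1x_1^3+\gamma_2(\dot x_1-\dot x_2)+\alpha_2(x_1-x_2)^3=g\cos\Omega t,\tag{1}$$

$$\mu\ddot x_2+\gamma_2(\dot x_2-\dot x_1)+\alpha_2(x_2-x_1)^3=0.\tag{2}$$

Here $x_1$ and $x_2$ are the displacements of the primary oscillator and the NES. All parameters are positive.

### A. Effective dynamics

Define

$$s=\frac{g^2}{2\Omega^4},\quad K=1-s,\quad \sigma=\gamma_1K,\quad p=\omega_0^2+3\alpha_1s,\quad k=3\alpha_2s,\quad M=1+\mu .\tag{3}$$

As $\Omega\to\infty$ at fixed $s$, the slow parts $u$ of $x_1$ and $v$ of $x_1-x_2$ obey

$$\ddot u+\phi(u)\dot u+F(u)+\gamma_2\dot v+G(v)=0,\tag{4}$$

$$\mu\ddot v+\gamma_2\dot v+G(v)=\mu\ddot u,\tag{5}$$

where $\phi=\gamma_1(u^2-K)$, $F=pu+\alpha_1u^3$ and $G=kv+\alpha_2v^3$. These are the effective equations of Ref. [10], with $p$ and $k$ the high-frequency limits of $\omega_p^2$ and $\omega_n^2$ there.

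We call the system **globally quenched** if the origin of Eqs. (4)–(5) is linearly asymptotically stable and attracts every solution. This property carries over to the driven system by a standard averaging argument [11,12], given in Appendix A.

**Proposition.** *Suppose that the system is globally quenched, and fix a bounded set of initial conditions. For all sufficiently large $\Omega$ at fixed $s$, every solution of Eqs. (1)–(2) starting in that set converges to one $2\pi/\Omega$-periodic solution,*

$$x_1=-\sqrt{2s}\cos\Omega t+O(\Omega^{-1}),\qquad x_2=O(\Omega^{-1}).$$

The energy of the effective system satisfies

$$E=\tfrac12\dot u^2+\tfrac\mu2(\dot u-\dot v)^2+\int_0^uF+\int_0^vG,\qquad \dot E=-\phi(u)\dot u^2-\gamma_2\dot v^2.\tag{6}$$

For $K\le0$ it is nonincreasing, and it is constant only along the zero solution. LaSalle's principle then shows that the origin attracts every solution. The problem therefore concerns $0<K<1$, where a larger $K$ means a weaker drive.

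### B. Hopf threshold and slow frequency

The linearization is that of a tuned absorber [6,7]. Its characteristic polynomial is

$$\chi(\lambda)=\mu\lambda^4+a_1\lambda^3+a_2\lambda^2+a_3\lambda+pk,\tag{7}$$

with $a_1=M\gamma_2-\mu\sigma$, $a_2=Mk+\mu p-\sigma\gamma_2$ and $a_3=p\gamma_2-\sigma k$. By the Routh–Hurwitz criterion, all roots have negative real part exactly when $a_1$, $a_3$ and

$$\Delta=a_1a_2a_3-\mu a_3^2-pk\,a_1^2=\mu^2a_3^2-\sigma\gamma_2\left[(Mk-\mu p)^2+a_1a_3\right]\tag{8}$$

are positive. All three are positive for $K\le0$, so the coupled system has no bifurcation at $K=0$.

When $\Delta=0$ and $a_1,a_3>0$, we have $\chi=(\lambda^2+\delta^2)(\mu\lambda^2+a_1\lambda+pk/\delta^2)$. The slow frequency at the Hopf threshold is thus given by

$$\delta^2=\frac{a_3}{a_1}=\frac{p\gamma_2-\sigma k}{M\gamma_2-\mu\sigma}.\tag{9}$$

Equation (8) also limits the tuning $k=p$ of Ref. [10]. For this tuning and $\sigma>0$, stability implies $a_1>\gamma_2>a_3/p>0$. The condition $\Delta>0$ then gives

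$$\gamma_1K<\frac{\mu^2p\,a_3}{p^2+a_3^2/p}\le\frac{\mu^2\sqrt p}{2}.\tag{10}$$

## III. Global quenching

### A. Quenching as a function of the forcing amplitude

For positive numbers $m,n,l,\theta$, put $r=m-n-l$ and

$$T=\begin{pmatrix}\mu m-Mn-\sigma&-\mu r/2\\-\mu r/2&\gamma_2-\mu l-\theta\end{pmatrix},\qquad P=\begin{pmatrix}np&mk/2\\mk/2&lk\end{pmatrix}.\tag{11}$$

Let $\Gamma=T_{11}P_{22}+T_{22}P_{11}-2T_{12}P_{12}$.

**Theorem 1.** *The system is globally quenched if there are $m,n,l,\theta,b>0$ such that $T$ and $P$ are positive definite and*

$$\Gamma>\frac{\gamma_2^2m^2}{4},\qquad n\alpha_1+b\ge\frac{27\alpha_2m^4}{256\,l^3},\qquad \gamma_1p\ge3Mb+\frac{9\mu^2b^2}{16\alpha_1\theta}.\tag{12}$$

*For any values of the mechanical parameters, such numbers exist on an interval $0\le K<K_0$ with $K_0>0$.*

The proof is in Appendix B. To see the size of the gain, we take the stiffnesses and masses of Fig. 2 of Ref. [10], with the damping values listed in its Fig. 8:

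$$\mu=1,\quad\omega_0^2=0.5,\quad\alpha_1=0.1,\quad\alpha_2=0.2,\quad\gamma_1=\gamma_2=0.3.\tag{13}$$

**Corollary.** *For the parameters (13), the system is globally quenched for every $s\ge1/5$.*

*Proof.* The range $s\ge1$ was treated in Sec. II. For $0.2\le s<1$ take $m=0.32$, $l=0.24$ and $b=\theta=0.014$, with $n$ as in the table.

The second condition in (12) holds because $0.1n+0.014\ge0.016$. The third holds because $0.3p\ge0.168>0.16275$. The matrix $P$ is positive definite when $k/p<9.375n$, and $k/p=0.6s/(0.5+0.3s)$ increases with $s$.

We also have $r=0.08-n\ge0$, $T_{11}=0.02-2n+0.3s$, $T_{22}=0.046$ and

$$\Gamma=0.24\,T_{11}k+0.046\,np+0.16\,rk.$$

On each interval, $\det T$ and $\Gamma$ increase with $s$. It therefore suffices to check $\det T>0$ and $\Gamma>0.002304$ at the left end, and the bound on $k/p$ at the right end.

| Range of $s$ | $n$ | $\det T$, left end | $\Gamma$, left end | $k/p$ is below | $9.375n$ |
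|---|---|---|---|---|---|
| $[0.20,0.27]$ | 0.030 | 0.000295 | 0.0023088 | 0.279 | 0.28125 |
| $[0.27,0.44]$ | 0.045 | 0.00019975 | 0.00253755 | 0.418 | 0.421875 |
| $[0.44,0.80]$ | 0.070 | 0.000527 | 0.00321776 | 0.649 | 0.65625 |
| $[0.80,1)$ | 0.080 | 0.0046 | 0.0142432 | 0.75 | 0.75 |

All the conditions hold. ∎

For the same parameters, $a_1,a_3>0$ and

$$\Delta=-0.00405+0.07893s-0.09261s^2+0.03807s^3+0.03726s^4 .$$

This polynomial increases for $s\ge0$ and vanishes between $0.054$ and $0.055$. The value of $g/\Omega^2$ above which the system is always globally quenched thus lies between $0.32$ and $0.633$. The prediction of Ref. [10] is $1.414$.

A stiffer sink can restore the oscillation. At $s=1/2$, with $\alpha_2$ free, $\Delta=0.01506375+0.0615375k-0.1575k^2$. Stability is lost at $\alpha_2\approx0.374$, where Eq. (9) gives $\delta\approx0.496$. These values involve no fitting. They agree with the transition at $0.3\lesssim\alpha_2\lesssim0.4$ and the spectral band near $0.5$ reported in Ref. [10] for $g=16$, $\Omega=4$.

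### B. Optimal tuning of a light sink

We now fix the primary oscillator and let $\mu\to0$. Choose the unit of time so that $\omega_0^2+3\alpha_1=1$, and write

$$\varepsilon=(\mu/\gamma_1)^{1/4},\qquad K=\kappa\varepsilon^3,\qquad\gamma_2=\mu\varepsilon\zeta,\qquad3\alpha_2=\mu(1-\varepsilon d).\tag{14}$$

Thus $\zeta$ is the scaled damping of the sink and $d$ is its scaled detuning. Define

$$D(x)=\zeta^2+(x-d)^2,\qquad f(x)=xD(x)+\frac{\zeta}{D(x)},\qquad \kappa_G(\zeta,d)=\min_{x\ge0}f(x).\tag{15}$$

**Theorem 2.** *In (a) and (b), let $\mu\to0$ with $K\ge0$, and let $(\kappa,\zeta,d)$ tend to a limit with $\zeta>0$. The inequalities refer to that limit.*

*(a) If $\kappa<\kappa_G(\zeta,d)$, the system is globally quenched for all sufficiently small $\mu$.*

*(b) If $\kappa>\kappa_G(\zeta,d)$, Eqs. (4)–(5) have a nonconstant periodic solution for all sufficiently small $\mu$. To leading order, the amplitudes of $u$ and $v$ are $2(\varepsilon^3xD)^{1/2}$ and $2(\varepsilon x)^{1/2}$, where $f(x)=\kappa+o(1)$. Its frequency satisfies*

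$$\delta^2=p+\varepsilon^3\left[3\alpha_1xD+\gamma_1\frac{d-x}{D}\right]+o(\varepsilon^3).\tag{16}$$

*(c) Let $K_{\rm opt}(\mu)$ be the supremum of those $K\in(0,1)$ for which some $\alpha_2,\gamma_2>0$ give global quenching. No scaling of $\alpha_2$ or $\gamma_2$ is assumed. Then*

$$K_{\rm opt}=\big(\kappa_*+o(1)\big)\left(\frac{\mu}{\gamma_1}\right)^{3/4},\qquad \kappa_*=\sup_{\zeta>0,\ d}\kappa_G(\zeta,d),\qquad1.43<\kappa_*\le1.46 .\tag{17}$$

The proof is in Appendix C. The relation $\kappa=f(x)$ is an energy balance on a slow manifold, of the kind used in Refs. [3–5]. Part (a) shows that this balance controls all solutions. Below its minimum there is no sustained periodic, strongly modulated or chaotic response, at any amplitude.

The choice $(\zeta,d)=(0.62,0.22)$ gives $\kappa_G>1.43$, which is more than 97% of the optimum. In the original units, with $\omega_*^2=\omega_0^2+3\alpha_1$ and $\varepsilon=(\mu\omega_*/\gamma_1)^{1/4}$, the resulting design rule for small $\mu$ is

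$$3\alpha_2=\mu\omega_*^2(1-0.22\,\varepsilon),\qquad\gamma_2=0.62\,\mu\omega_*\varepsilon,\qquad g\ge\Omega^2\sqrt{2(1-1.43\,\varepsilon^3)}.\tag{18}$$

To leading order the tuning is $k=\mu p$. It raises the attainable $K$ from the $O(\mu^2)$ of Eq. (10) to order $\mu^{3/4}$.

The Hopf threshold is $\kappa=f(0)$ to leading order. For $\kappa_G<\kappa<f(0)$, a periodic motion therefore coexists with a stable equilibrium. This gap can be large: for $d=0$ and $\zeta\to0$, we have $f(0)\to\infty$ while $\kappa_G\to0$.

In particular, the range $K=O(\sqrt\mu)$ given by optimal linear tuning [7] cannot be reached globally by any sink of this type. The drive imposes $\alpha_2=k/(3s)$, so the cubic stiffness cannot be chosen independently of the linear one, and a sharply tuned sink detunes as its amplitude grows.

## IV. Conclusions

A high-frequency-tuned NES suppresses self-excited oscillations globally at drives below $\sqrt2\,\Omega^2$, for any positive mechanical parameters. For the parameters (13), the required intensity is lowered by a factor of at least five. For a light sink, the global threshold is the minimum of the explicit function (15), and its optimum over all sinks follows the three-quarter power law (17).

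The results have the following limits. Theorem 1 is sufficient but not necessary, and the exact global threshold at finite $\mu$ remains open. The limit $\Omega\to\infty$ is taken before $\mu\to0$, and we give no explicit lower bound on $\Omega$. The sharpness statements in Theorem 2 concern the effective dynamics. Finally, Eqs. (9) and (16) describe marginal and periodic motions, and do not predict the peak of the transient $Q$-factor used in Ref. [10].

## Appendix A: Derivation of the effective dynamics

Put $\psi=-\sqrt{2s}\cos\Omega t$, $u=x_1-\psi$, $y=x_2$ and $v=u-y$. Introduce the Liénard variables

$$w_1=\dot u+\gamma_1(x_1^3/3-x_1)+\gamma_2(v+\psi),\qquad w_2=\mu\dot y-\gamma_2(v+\psi).$$

Since $\ddot\psi=g\cos\Omega t$, Eqs. (1)–(2) are equivalent to these two relations together with

$$\dot w_1=-\omega_0^2(u+\psi)-\alpha_1(u+\psi)^3-\alpha_2(v+\psi)^3,\qquad \dot w_2=\alpha_2(v+\psi)^3 .$$

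This is a system $\dot z=Z(z,\Omega t)$ for $z=(u,y,w_1,w_2)$, with no other dependence on $\Omega$. Because $\dot\psi(0)=0$, bounded initial data for Eqs. (1)–(2) give bounded $z(0)$. Averaging with $\langle\psi\rangle=\langle\psi^3\rangle=0$ and $\langle\psi^2\rangle=s$, and then eliminating $w_1,w_2$, gives Eqs. (4)–(5).

We now prove the Proposition. A periodic change of variables, $O(\Omega^{-1})$-close to the identity, turns the system into the averaged one plus a remainder that is $O(\Omega^{-1})$ in $C^1$ on compact sets [12].

Use the norm defined by a quadratic Lyapunov function of the stable linearization. For large $\Omega$, a fixed small ball is forward invariant and the flow contracts it. The period map has a unique fixed point in the ball, at distance $O(\Omega^{-1})$ from the origin, and this point attracts the ball.

Global asymptotic stability is uniform on bounded sets. The averaged flow therefore carries the given initial set into the concentric ball of half the radius within a fixed time. By Gronwall's inequality, the exact solutions enter the full ball when $\Omega$ is large. ∎

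## Appendix B: Construction of the Lyapunov function

We use the classical device of adding products of displacements and velocities to the energy. For an odd $C^1$ function $h$ and constants $m,l$, let

$$\mathcal L=E+h(u)(M\dot u-\mu\dot v)+\mu(mu+lv)(\dot v-\dot u)+\int_0^uh\phi+\tfrac12l\gamma_2v^2.\tag{B1}$$

Equations (4)–(5) give $M\ddot u-\mu\ddot v=-\phi\dot u-F$ and $\mu(\ddot v-\ddot u)=-\gamma_2\dot v-G$. Hence

$$\begin{aligned}-\dot{\mathcal L}={}&(\phi-Mh'+\mu m)\dot u^2+\mu(h'-m+l)\dot u\dot v+(\gamma_2-\mu l)\dot v^2\\&+\gamma_2m\,u\dot v+hF+(mu+lv)G.\end{aligned}\tag{B2}$$

To prove Theorem 1, take $h=nu+h_1$ with $h_1=bu^3/(p+\alpha_1u^2)$, so that $h_1F=bu^4$. With $q=(u,v)^{\mathsf T}$, we have $-\dot{\mathcal L}=W_1+W_2+W_3$, where

$$\begin{aligned}W_1&=\dot q^{\mathsf T}T\dot q+q^{\mathsf T}Pq+\gamma_2m\,u\dot v,\\ W_2&=(n\alpha_1+b)u^4+\alpha_2(muv^3+lv^4),\\ W_3&=(\gamma_1u^2-Mh_1')\dot u^2+\mu h_1'\dot u\dot v+\theta\dot v^2.\end{aligned}$$

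*The nonlinear terms.* The minimum over $v$ of $muv^3+lv^4$ is $-27m^4u^4/(256l^3)$. The second condition in (12) thus gives $W_2\ge0$.

Next, $0\le h_1'\le3bu^2/(p+\alpha_1u^2)$. It follows that $h_1'\le3bu^2/p$ and $h_1'^2\le9b^2u^2/(4p\alpha_1)$. The third condition in (12) gives $\gamma_1u^2-Mh_1'\ge\mu^2h_1'^2/(4\theta)$, so $W_3\ge0$.

*The quadratic terms.* Choose linear coordinates $(\xi_1,\xi_2)$, related to $q$ with determinant one, in which both forms $T$ and $P$ are diagonal. Call their entries $T_i,P_i>0$. The number $\Gamma$ is the coefficient of $t$ in $\det(T+tP)$, so $\Gamma=T_2P_1+T_1P_2$. By the first condition in (12), we can write

$$\gamma_2m=j_1+j_2,\qquad0\le j_1<2\sqrt{T_2P_1},\qquad0\le j_2<2\sqrt{T_1P_2}.$$

The expression $u\dot v-v\dot u$ is unchanged by the transformation. Hence there is a quadratic form $S(q)$ with

$$W_1-\dot S=(P_1\xi_1^2+j_1\xi_1\dot\xi_2+T_2\dot\xi_2^2)+(P_2\xi_2^2-j_2\xi_2\dot\xi_1+T_1\dot\xi_1^2).$$

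Both brackets are positive definite. The derivative of $\mathcal L+S$ is therefore bounded above by a negative definite quadratic form.

*Global stability.* The function $h$ grows at most linearly, $\int_0^uh\phi$ is bounded below, and $E$ is quartic in $u$ and $v$. Thus $\mathcal L+S\to\infty$ at infinity. Its time derivative vanishes at a global minimum, which must therefore be the origin. So $\mathcal L+S$ is a positive definite, proper, strict Lyapunov function.

Its quadratic part is nonnegative and has a negative definite derivative along the linearized flow. This gives linear asymptotic stability.

*Existence of the multipliers.* At $K=0$ take $m=\theta=1$, $n=\mu/(2M)$ and $l>k/(4np)$. Choose $b$ large enough for the second condition in (12). Now multiply all five numbers by a small $t>0$.

The second condition and the positivity of $P$ are preserved. We have $T_{11}=\mu t/2$, $T_{12}=O(t)$ and $T_{22}\to\gamma_2$. Also $\Gamma/t$ has a positive limit, while $m^2=t^2$, and the right side of the third condition is $O(t)$. For small $t$, all the conditions that involve $K$ thus hold strictly, and they persist for small $K>0$. ∎

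## Appendix C: The light-sink limit

Below, $C$ denotes positive constants independent of $\varepsilon$. Equation (14) gives $p=1+O(\varepsilon^3)$ and $k/\mu=1-\varepsilon d+O(\varepsilon^3)$.

### 1. Proof of Theorem 2(a)

*Linear stability.* We have $a_1,a_3\sim\mu\varepsilon\zeta$ and

$$\Delta=\mu^4\varepsilon^2\zeta\left[\zeta-\kappa(\zeta^2+d^2)+o(1)\right].$$

This is positive because $\kappa<\kappa_G\le f(0)$.

*A bound on the attractor.* Put $\nu=\varepsilon^3$. In Eq. (B1) take $m=0$, $l=\nu$ and

$$h'(u)=\min\{\nu,\ (\phi(u)-\nu)/M\},\qquad h(0)=0.$$

Then $\phi-Mh'\ge\nu$ and $|h'|\le C\nu$. Also $h'=\nu$ for $u^2\ge C\nu$, so $h=\nu u+O(\nu^{3/2})$ and $hF\ge\frac12\nu uF-C\nu^2$. The cross term in Eq. (B2) is at most $C\mu\nu|\dot u\dot v|$ in size, and $\gamma_2/(\mu\nu)\to\infty$. For small $\varepsilon$ it follows that

$$-\dot{\mathcal L}\ge\tfrac12\nu\left(\dot u^2+\mu\dot v^2+uF+vG\right)-C\nu^2\ge\nu E/C-C\nu^2.$$

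We also have $-C\nu^2u^2\le\int_0^uh\phi\le C\nu(u^4+\nu u^2)$. The other corrections to $E$ in Eq. (B1) are at most $C\nu E$ in size, because $k\ge\mu/2$. Thus

$$E/2\le\mathcal L\le2E+C\nu E^2.$$

A compact set $\{\mathcal L\le C\nu\}$ therefore absorbs every bounded set. Its $\omega$-limit set $\mathcal A$ is compact and invariant, attracts every solution [13], and satisfies $E\le C\varepsilon^3$. It remains to prove $\mathcal A=\{0\}$.

Suppose this fails along a sequence $\varepsilon\to0$. Write $\max_{\mathcal A}E=\frac12\rho\varepsilon^3$, where $0<\rho\le C$. Pass to a subsequence on which $\rho$ converges, possibly to zero.

*A bound on the sink.* Eliminating $\ddot u$ from Eq. (5) gives

$$\ddot v+\beta\dot v+\frac M\mu G=J,\qquad\beta=M\varepsilon\zeta,\qquad J=-\phi\dot u-F.$$

On $\mathcal A$ we have $J^2\le C\rho\varepsilon^3$. The function

$$N=\tfrac12\dot v^2+\frac M\mu\int_0^vG+\tfrac12\beta v\dot v+\tfrac14\beta^2v^2$$

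is comparable to $\dot v^2+vG/\mu$, and

$$\dot N=-\frac\beta2\Big(\dot v^2+\frac M\mu vG\Big)+J\Big(\dot v+\frac\beta2v\Big)\le-\frac{\beta N}{C}+C|J|\sqrt N.$$

At a maximum of $N$ on the invariant set $\mathcal A$, we have $\dot N=0$. Hence $N\le C\rho\varepsilon$ on $\mathcal A$.

*The limiting slow flow.* Set $u=(\rho\varepsilon^3)^{1/2}U$ and $v=(\rho\varepsilon)^{1/2}V$. By the two bounds above, $U,\dot U,V,\dot V$ are uniformly bounded on $\mathcal A$. They satisfy

$$\ddot U+U=O(\varepsilon^3),\qquad \ddot V+V=\varepsilon\left(dV-\zeta\dot V-\tfrac13\rho V^3-U\right)+O(\varepsilon^2).\tag{C1}$$

Equation (6) becomes

$$E=\tfrac12\rho\varepsilon^3\left[U^2+\dot U^2+O(\varepsilon^2)\right],\qquad\dot E=\gamma_1\rho\varepsilon^6\left[(\kappa-\rho U^2)\dot U^2-\zeta\dot V^2\right].\tag{C2}$$

Take an orbit in $\mathcal A$ on which $E$ attains its maximum at $t=0$. For each fixed $L$, we have $U=\operatorname{Re}(Ae^{it})+O(\varepsilon^2)$ on $|t|\le L/\varepsilon$, with $|A|=1$.

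Put $B=(V-i\dot V)e^{-it}$ and $\tau=\varepsilon t$. By Eq. (C1), the functions $B(\tau)$ are uniformly bounded and uniformly Lipschitz. Along a further subsequence, $A$ converges and $B$ converges locally uniformly. In the integral equation for $B$, the rapidly oscillating terms tend to zero. The limit is therefore a solution, bounded on the whole real line, of

$$2i\frac{dB}{d\tau}=\left(d-\tfrac14\rho|B|^2-i\zeta\right)B-A.\tag{C3}$$

Since $E(0)\ge E(-L/\varepsilon)$, integrating Eq. (C2), dividing by $\gamma_1\rho\varepsilon^5$ and passing to the limit gives

$$\int_{-L}^0\left(\kappa-\tfrac14\rho-\zeta|B|^2\right)d\tau\ge0\qquad\text{for every }L>0.\tag{C4}$$

*The contradiction.* The planar field (C3) has at most three equilibria and constant divergence $-\zeta<0$. It has no closed orbit or closed loop of connecting orbits, since either would enclose an invariant region of finite positive area. By the Poincaré–Bendixson theorem, $B$ tends to an equilibrium $B_-$ as $\tau\to-\infty$.

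Put $x=\rho|B_-|^2/4$. The equilibrium equation gives $D(x)|B_-|^2=1$, and hence $\rho/4=xD(x)$. Dividing Eq. (C4) by $L$ and letting $L\to\infty$ yields $\kappa\ge f(x)\ge\kappa_G$. This contradicts the hypothesis. ∎

### 2. Proof of Theorem 2(b)

We prove a slightly more general statement, which is also needed for part (c). Keep the last three relations in Eq. (14), but let $\mu=\eta\gamma_1\varepsilon^4$. Write $f_\eta=xD+\eta\zeta/D$.

**Lemma.** *Let $\varepsilon\to0$ while $(\eta,\kappa,\zeta,d)$ converges. The limits of $\eta$ and $\zeta$ may be zero. Suppose that, in the limit, $f_\eta(x_-)<\kappa$ for some $x_->0$ such that $D>0$ on $[x_-,\infty)$. Then Eqs. (4)–(5) have a nonconstant periodic solution for small $\varepsilon$.*

*Proof.* We use Lyapunov–Schmidt reduction. In the damping function $\phi$ only, replace $\kappa$ by an unknown $\tilde\kappa$. Seek solutions

$$u=\varepsilon^{3/2}U(\delta t),\qquad v=\varepsilon^{1/2}V(\delta t),\qquad\delta^2=p+\varepsilon^3\varpi,$$

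with $U(\vartheta)$ and $V(\vartheta)$ of period $2\pi$. The equations become $U''+U=\varepsilon^3R_1$ and $V''+V=\varepsilon R_2$. The functions $R_1,R_2$ are smooth in all variables and parameters, and at $\varepsilon=0$ they are

$$R_1=\varpi U-\gamma_1(U^2-\tilde\kappa)U'-\alpha_1U^3-\eta\gamma_1V,\qquad R_2=dV-\zeta V'-\tfrac13V^3-U.$$

Write the first harmonics of $U$ and $V$ as $\operatorname{Re}(Ae^{i\vartheta})$ and $\operatorname{Re}(Be^{i\vartheta})$, and fix the phase by $B=2\sqrt x$. The operator $\partial_\vartheta^2+1$ is invertible on periodic functions without a first harmonic. The implicit function theorem therefore determines the remaining parts of $U$ and $V$ as smooth functions of size $O(\varepsilon)$.

It remains to make the first harmonics of $R_1$ and $R_2$ vanish. At $\varepsilon=0$ these conditions read

$$A=(d-x-i\zeta)B,\qquad \varpi-\tfrac34\alpha_1|A|^2+i\gamma_1\left(\tilde\kappa-\tfrac14|A|^2\right)=\eta\gamma_1\frac BA .$$

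Their solution has

$$|A|^2=4xD,\qquad\tilde\kappa=f_\eta(x),\qquad\varpi=3\alpha_1xD+\eta\gamma_1\frac{d-x}{D}.$$

The Jacobian with respect to $(A,\varpi,\tilde\kappa)$ is block triangular and nonsingular, since $A\neq0$ and $\gamma_1>0$.

Choose $x_+>x_-$ with $f_\eta(x_+)>\kappa$. For small $\varepsilon$, the implicit function theorem gives a continuous branch of periodic solutions over $[x_-,x_+]$, with $\tilde\kappa=f_\eta(x)+o(1)$ uniformly. By the intermediate value theorem, $\tilde\kappa=\kappa$ at some point of the branch. The solution at that point solves Eqs. (4)–(5). ∎

Taking $\eta=1$ proves part (b), including Eq. (16).

### 3. Proof of Theorem 2(c)

*The scaling law.* Part (a) gives the lower bound on $K_{\rm opt}$. For the upper bound, fix $\kappa_0>\kappa_*$. Consider any sequence of linearly asymptotically stable designs with $\mu\to0$ and $\kappa_0(\mu/\gamma_1)^{3/4}\le K<1$. It suffices to show that a subsequence has nonconstant periodic solutions.

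Put $c=\gamma_2/\mu$, $e=Mk/\mu-p$ and $b_j=a_j/\mu$. Then $b_1=Mc-\sigma>0$, $0<b_3\le pc\le c$, and

$$Mb_3=pb_1-\sigma e,\qquad\mu b_3^2>\sigma c\,(e^2+b_1b_3),$$

where the inequality is $\Delta>0$. It gives $b_1\le\mu b_3/(\sigma c)$ and

$$\sigma|e|\le b_3\sqrt{\mu\sigma/c}\le b_3\sqrt{\mu M}.$$

Substituting these bounds into the identity yields

$$\tfrac12\le M-\sqrt{\mu M}\le\frac{\mu}{\sigma c}.$$

Consequently

$$\sigma^2\le2M\mu,\qquad c\le\frac{2\mu}{\sigma},\qquad e^2\le\frac{\mu c}{\sigma}\le\frac{2\mu^2}{\sigma^2}.\tag{C5}$$

Now redefine $\varepsilon=(K/\kappa_0)^{1/3}$, which tends to zero by Eq. (C5). Then $\eta=\mu/(\gamma_1\varepsilon^4)\le1$ and $\mu/\sigma=\eta\varepsilon/\kappa_0$. Equation (C5) gives $c=O(\varepsilon)$ and $3\alpha_2/\mu=1+O(\varepsilon)$. Thus $\zeta$ and $d$ are bounded, and $(\eta,\zeta,d)$ converges along a subsequence.

If the limit has $\zeta>0$, then $\min f_\eta\le\kappa_G\le\kappa_*<\kappa_0$. If it has $\zeta=0$, then $f_\eta=x(x-d)^2<\kappa_0$ for $x$ slightly above $\max(d,0)$. In both cases the Lemma gives a periodic solution. This proves the upper bound.

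*Lower bound on $\kappa_*$.* Take $\zeta=0.62$ and $d=0.22$, and put $y=x-0.75$. Expansion gives $D(f-1.43)=0.001096+xQ$, where

$$Q=y^2(x^2+0.62x+1.4267)-0.019564\,y-0.00067591 .$$

For $x\ge0$ we have $Q\ge1.4y^2-0.02|y|-0.0007$. This exceeds $-0.0008$ everywhere and is positive for $x\ge1$. Hence $f>1.43$ for all $x\ge0$.

*Upper bound on $\kappa_*$.* Suppose $\kappa_G(\zeta,d)\ge1.46$, and put $\ell=1/1.46$. From $f(0)\ge1.46$ we obtain $\zeta^2+d^2\le\ell\zeta$. Thus $|d|<0.35$ and

$$\zeta\le\ell/2+\sqrt{\ell^2/4-d^2}\le\ell-d^2/\ell,\qquad\zeta^2\le\ell^2-2d^2<0.47-2d^2.$$

Since $\zeta/(\zeta^2+\frac14)\le1$, it follows that

$$f\left(d+\tfrac12\right)\le1+\left(d+\tfrac12\right)(0.72-2d^2)<1.45 .$$

In the last step, the cubic has its maximum on $|d|\le0.35$ at the positive root of $6d^2+2d=0.72$, where its value is below $0.449$. This contradicts $\kappa_G\ge1.46$ and completes the proof. ∎
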